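# The quiver of the descent algebra of type D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the quiver of Solomon's descent algebra of type $D_n$ for all $n$. This is the last family of irreducible finite Coxeter groups for which it was not known. The arrows are of two kinds. The first kind follows a simple rule, as in type $B$. The second kind is counted by the Hilbert function of one explicit ring of invariants, independent of $n$, and we give a combinatorial formula for it away from an arithmetic resonance. We then show that type $D$ is fundamentally unlike the other types. Every Kronecker coefficient is an arrow multiplicity, the multiplicities encode polynomial interpolation at general points, and deciding whether an arrow exists is NP-hard.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic zero and $W$ a finite Coxeter group. By Bidigare's theorem [Br, Theorem 7], the descent algebra $\Sigma(W)$ is anti-isomorphic to $(\Bbbk\mathcal F)^W$, where $\mathcal F$ is the face monoid of the reflection arrangement. As in [S1, S2], we work with the quiver of $(\Bbbk\mathcal F)^W$. It has $\dim e_\mu(J/J^2)e_\lambda$ arrows $\lambda\to\mu$, where $J$ is the radical and the $e_\lambda$ are primitive idempotents. The quiver is the same in every characteristic not dividing $|W|$ [BL, Corollary 9.5].

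We regard partitions as multisets, with sum $|\lambda|$, number of parts $\ell(\lambda)$ and union $\cup$.

### Previous results

The quiver in type $A$ goes back to Garsia and Reutenauer [GR] and was made explicit by Schocker [Sc]. Pfeiffer gave an algorithm for any individual group [P1] and treated the exceptional and non-crystallographic types [P2].

Saliola [S1] determined the quiver in type $B_n$; see also [Bi]. Its vertices are the partitions of $0,1,\dots,n$, and the number of arrows $\lambda\to\mu$ is
$$
\beta(\lambda,\mu)=\begin{cases}
2&\text{if $\mu$ arises by merging three distinct parts of $\lambda$,}\\
1&\text{if $\mu$ arises by merging three parts, exactly two of them equal,}\\
1&\text{if $\mu$ arises by deleting two distinct parts,}\\
0&\text{otherwise.}
\end{cases}
$$
Here merging parts means replacing them by their sum.

Type $D$ has remained open [P2, EL]. It was known that $\Sigma(B_{n-2})$ is a quotient of $\Sigma(D_n)$ [BW, ABN]. Saliola [S2] found necessary conditions for arrows when $n$ is odd, which completed the determination of Loewy lengths begun in [BP]. Small ranks have been computed by machine [P1, EL].

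Write $Q_n$ for the quiver in type $D_n$, $n\ge4$. Its vertices are the partitions $\lambda$ with $|\lambda|\le n$ and $|\lambda|\neq n-1$, corresponding to the parabolic subgroups $S_\lambda\times D_{n-|\lambda|}$. There is one exception: a partition of $n$ into even parts is called *split* and gives two vertices $\lambda^\pm$.

### The ring of arrows

Let $L$ be the free Lie algebra on letters $x_1,x_2,\dots$. The letter $x_i$ has *weight* $i$, and it is called even or odd according to the parity of $i$. The *content* of a Lie monomial is the multiset of indices of its letters. A subscript denotes a weight component, and a hat denotes completion with respect to weight.

Let $P$ be the span of the Lie monomials with an odd number of even letters. Let $K$ be the span of the remaining Lie monomials other than $x_1$; it is a Lie subalgebra. Choose bases of Lie monomials, and let $\mathcal O$ be the polynomial ring in the coordinates of
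$$u=\textstyle\sum_i u_i\in\hat P,\qquad \kappa\in\hat K .$$
The coordinate of a monomial of content $\lambda$ has bidegree $(\lambda,(|\lambda|))$ if the monomial lies in $P$, and $(\lambda,\varnothing)$ if it lies in $K$. Bidegrees add under $\cup$.

Let $\mathcal R=\bigoplus\mathcal R_{\lambda,\mu}\subset\mathcal O$ be the ring of polynomials invariant under the following operations, for all $a,b,c\ge1$ and $t\in\Bbbk$:

- **(I1)** substitute $x_{a+b+c}\mapsto x_{a+b+c}+t[[x_a,x_b],x_c]$ in $u$ and $\kappa$;
- **(I2)** replace $u_{a+b+c}$ by $u_{a+b+c}+t[[u_a,u_b],u_c]$;
- **(I3)** replace $e^\kappa$ by $e^{t[u_a,u_b]}e^\kappa$.

Equivalently, $\mathcal R$ is the common kernel of the corresponding derivations. These are bihomogeneous, so $\mathcal R$ is bigraded.

### New results

**Theorem A.** *The arrows of $Q_n$ are as follows.*

1. *If $|\lambda|<n$, there are $\beta(\lambda,\mu)$ arrows $\lambda\to\mu$.*
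2. *If $|\lambda|=n$ and neither partition is split, the number of arrows $\lambda\to\mu$ is*
$$\beta'(\lambda,\mu)+\dim\mathcal R_{\lambda,\mu}.$$
*Here $\beta'=0$ if $\lambda$ has exactly one odd part and that part is among those merged or deleted. Otherwise $\beta'=\beta$.*
3. *If exactly one of $\lambda,\mu$ is split, there are $\beta(\lambda,\mu)$ arrows for each of its two signs. If both are split, there are $\beta(\lambda,\mu)$ arrows between equal signs and none between opposite signs.*

Call $\lambda$ *resonant* if one of its parts is the sum of three of its parts that are not all equal. No partition of size less than $8$ is resonant.

**Theorem B.** *Count the ways to divide the multiset $\lambda$ into blocks of the forms*
$$\{b\},\qquad\{a,b\},\qquad\{a\}\ \ (a\ge3),\qquad\{a,a'\}\ \ (a\ne a'),$$
*with $a,a'$ odd and $b$ even, so that the sums of the blocks containing an even part are the parts of $\mu$. This number is at most $\dim\mathcal R_{\lambda,\mu}$, with equality if $\lambda$ is not resonant.*

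For example, $Q_5$ has $14$ vertices and the ten arrows
$$2111\to41,\quad 2111\to11,\quad 311\to5,\quad 311\to1,\quad 21\to\varnothing,$$
$$221\to32,\quad 32\to5,\quad 32\to2,\quad 41\to5,\quad 5\to\varnothing .$$
The second row comes from $\mathcal R$. This quiver has $32=\dim\Sigma(D_5)$ paths.

For resonant $\lambda$, Theorem A gives the multiplicity as the dimension of an explicit kernel, and we do not give a positive combinatorial rule. The next theorem shows that such a rule would solve the Kronecker problem [St, Problem 10].

**Theorem C.**

1. *(Kronecker coefficients.) Let $\alpha^1,\alpha^2,\alpha^3$ be partitions of $m\geq1$ with at most $r$ parts. There are explicit partitions $\lambda,\mu$ of some $n=O(mr^{12})$ such that the number of arrows $\lambda\to\mu$ in $Q_n$ is the Kronecker coefficient $g(\alpha^1,\alpha^2,\alpha^3)$.*
2. *(Interpolation.) Let $k\ge3$, $d\ge1$ and $0\le m_j\le d$. Consider polynomials $G(v_1,\dots,v_k,w)$ in $k+1$ vectors of $\Bbbk^\rho$ that have degree $d$ in $w$ and vanish to order at least $m_j$ along $w=v_j$. Prescribe also the degree in each $v_j$ and the total degree in each of the $\rho$ coordinate positions. The dimension of this space is an explicit arrow multiplicity. Hence the quivers $Q_n$ determine the dimension of every linear system of hypersurfaces with prescribed multiplicities at general points of $\mathbb P^{\rho-1}$.*
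3. *(Hilbert's fourteenth problem.) For large $N$, the ring $\mathcal R^{\le N}$ of invariants depending only on $u_1,\dots,u_N$ is not finitely generated.*
4. *(Hardness.) Deciding whether $Q_n$ has an arrow $\lambda\to\mu$ is NP-hard, even for input in unary.*
5. *(Growth.) There is $c>0$ such that, for all large $n$, some two vertices of $Q_n$ are joined by at least $\exp(cn/\log^4n)$ arrows.*

Section 2 adapts the generating series of noncommutative symmetric functions [GKL, NST] and the free Lie algebra bases used in types $A$ and $B$ [GR, Be]. The only result on quivers that we import is Saliola's theorem in type $B$. The group action that appears in §6.3 is Nagata's [N1, M].

## 2. Multiplication as substitution

### 2.1 Faces

Let $\mathcal F_B$ and $\mathcal F_D$ be the face monoids of types $B_n$ and $D_n$ in $\mathbb R^n$. The product $*$ of the faces of $v$ and $v'$ is the face of $v+\varepsilon v'$ for small $\varepsilon>0$. Put
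$$\tilde A_n=(\Bbbk\mathcal F_B)^{D_n},\qquad A_n=(\Bbbk\mathcal F_D)^{D_n}.$$
The action of $B_n/D_n$ gives $\mathbb Z/2$-gradings, written with superscripts $\pm$. The algebra $\tilde A_n^+$ is the algebra of type $B_n$. Sending a $B$-face to the $D$-face containing it gives a graded algebra surjection $\tilde A_n\to A_n$.

The $B$-face of $v$ has *type* $(a_1,\dots,a_r;z)$ if the nonzero values of $|v_i|$, in decreasing order, occur $a_1,\dots,a_r$ times and zero occurs $z$ times. If $z=0$, its *sign* is that of $v_1\cdots v_n$.

Let $H=\Bbbk\langle S_1,S_2,\dots\rangle$. Write $S_{a_1}\cdots S_{a_r}\zeta_z$ for the sum of the faces of type $(a_1,\dots,a_r;z)$. Write $S_{a_1}\cdots S_{a_r}\epsilon$ for the signed sum of the faces of type $(a_1,\dots,a_r;0)$. Then $\tilde A_n$ is the weight $n$ part of the free left $H$-module $\tilde A$ on $\zeta_0,\zeta_1,\dots$ and $\epsilon$. Here $S_i$ and $\zeta_i$ have weight $i$, and $\epsilon$ has weight $0$.

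Put $\sigma(t)=1+\sum t^iS_i$ and $\zeta(t)=\sum t^z\zeta_z$. Define new generators by
$$\sum_i t^ix_i=\log\sigma(t),\qquad \omega(t)=\sum_z t^z\omega_z=\sigma(t)^{-1/2}\zeta(t).$$
This identifies $H$ with $U(L)$. We have $\omega_0=\zeta_0$ and $\omega_1=\zeta_1-\frac12S_1\zeta_0$.

**Lemma 1.** *The kernel of $\tilde A_n\to A_n$ is the weight $n$ part of $H\omega_1\oplus Hx_1\epsilon$.*

*Proof.* Suppose one coordinate of $v$ is smaller in absolute value than all the others. Making it zero or changing its sign does not change the $D$-face. So $H(S_1\zeta_0-2\zeta_1)$ and $HS_1\epsilon$ lie in the kernel. In weight $n$ they have total dimension $2^{n-1}$, while $\dim\tilde A_n=2^n+2^{n-1}$ and $\dim A_n=2^n$. ∎

### 2.2 The multiplication rule

Define involutions of $L$ by $\theta_+(x_i)=-x_i$ and $\theta_-(x_i)=(-1)^{i+1}x_i$. Let $\mathfrak p^\pm$ and $\mathfrak k^\pm$ be the $-1$ and $+1$ eigenspaces of $\theta_\pm$. Thus $\mathfrak p^+$ is spanned by the monomials of odd length, $\mathfrak p^-=P$, and $\mathfrak k^-=K\oplus\Bbbk x_1$.

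By the Poincaré–Birkhoff–Witt theorem, $u^j\otimes h\mapsto2^{-j}u^jh$ defines a linear isomorphism $S(\mathfrak p^\pm)\otimes U(\mathfrak k^\pm)\to H$. Hence
$$\tilde A^\pm=S(\mathfrak p^\pm)\otimes M^\pm,\qquad M^+=\bigoplus_zU(\mathfrak k^+)\omega_z,\qquad M^-=U(\mathfrak k^-)\epsilon,$$
and $e^u\otimes w$ is the element $e^{u/2}w$.

For $u\in\hat{\mathfrak p}^\pm$, let $\Phi_u$ be the substitution $x_i\mapsto u_i$. For the sign $+$ it respects both decompositions $\mathfrak p\oplus\mathfrak k$. For the sign $-$ it maps each into the other. A bar will interchange $\omega_0$ and $\epsilon$. The product $*$ of series is taken weight by weight.

**Proposition 2.** *For $u\in\hat{\mathfrak p}^\pm$ and $w\in\hat M^\pm$,*
$$
\begin{aligned}
(f\otimes h\omega_z)*(e^u\otimes w)&=\Phi_u(f)\otimes\Phi_u(h)\,w_z,\\
(f\otimes h\epsilon)*(e^u\otimes w)&=\Phi_u(f)\otimes\Phi_u(h)\,\overline{w_0}.
\end{aligned}
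$$

*Proof.* Let $g\in\exp\hat L$. Put $\eta=g\,\omega(t)$ for the sign $+$ and $\eta=g\epsilon$ for the sign $-$. Let $\Phi$ be the weight-preserving endomorphism of $H$ with $\Phi(\sigma(1))=g\,\theta_\pm(g)^{-1}$. We claim that for all $h\in H$,
$$h\zeta_z*\eta=\Phi(h)\eta_z,\qquad h\epsilon*\eta=\Phi(h)\overline{\eta_0}.\tag{1}$$

Suppose first that $\eta$ is $\sigma(t_1)\cdots\sigma(t_s)\zeta(t)$ or $\sigma(t_1)\cdots\sigma(t_s)\epsilon$. Fix $c_1>\dots>c_s>0$. Then $\eta_n$ is a weighted sum of the faces of all vectors $v'$ with entries in the list
$$c_1,\dots,c_s,\,0,\,-c_s,\dots,-c_1 .$$
The coefficient of $v'$ has one factor for each entry. In the order of the list, the factors are $t_1,\dots,t_s,t,t_s,\dots,t_1$ for the sign $+$, and $t_1,\dots,t_s,0,-t_s,\dots,-t_1$ for the sign $-$.

In $v+\varepsilon v'$, a block of indices with equal nonzero $|v_i|$ is cut into pieces according to the value of $\operatorname{sgn}(v_i)v'_i$. So a factor $S_a$ is replaced by the weight $a$ part of
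$$\sigma(t_1)\cdots\sigma(t_s)\sigma(t)\sigma(t_s)\cdots\sigma(t_1)\quad\text{or}\quad\sigma(t_1)\cdots\sigma(t_s)\sigma(-t_s)\cdots\sigma(-t_1),$$
which is $\Phi(S_a)$. The zero block of $v$ contributes $\eta_z$. For the sign $-$ there is an additional factor $\prod_{v_i\ne0}\operatorname{sgn}v_i$. It completes the sign of the new face when the left factor is $h\zeta_z$, and it cancels the sign when the left factor is $h\epsilon$. This proves (1) for these $\eta$.

Now fix $t$ and work modulo weights above $n$. Both sides of (1) are polynomial in $g$. The coefficients of $g$ satisfy the shuffle relations, so every polynomial function of $g$ is the restriction of a linear function on $H$. The special elements $g$ just considered span $H$ in these weights. Hence (1) holds for all $g$.

Finally take $g=e^{u/2}e^\kappa$ with $\kappa\in\hat{\mathfrak k}^\pm$. Then $g\,\theta_\pm(g)^{-1}=e^u$, so $\Phi=\Phi_u$. Also $\eta=e^u\otimes w$, where $w=e^\kappa\omega(t)$ or $w=e^\kappa\epsilon$. By (1) and the definition of $\omega_z$,
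$$h\omega_z*\eta=\Phi_u(h)(e^{-u/2}\eta)_z=\Phi_u(h)w_z .$$
This proves the proposition for these $w$. They span $M^\pm$ in any bounded range of weights, and both sides are linear in $w$. ∎

### 2.3 Idempotents and the radical

From now on we write $A$ for $A_n$. By Lemma 1 and the identification $U(\mathfrak k^-)/U(\mathfrak k^-)x_1=U(K)$, in weight $n$ we have
$$A^+=S(\mathfrak p^+)\otimes\bigoplus_{z\ne1}U(\mathfrak k^+)\omega_z,\qquad A^-=S(P)\otimes U(K)\epsilon .\tag{2}$$
For a product of Lie monomials in (2), the *content* is the union of their contents. The *shape* is the multiset of weights of the factors in the symmetric algebra.

Let $x^\lambda=\prod x_{\lambda_i}$, and let $\lambda!$ be the product of the factorials of the multiplicities of the parts. Put
$$e_\lambda=\frac{x^\lambda}{\lambda!}\otimes\omega_{n-|\lambda|},\qquad e'_\lambda=\frac{x^\lambda}{\lambda!}\otimes\epsilon\quad(\lambda\text{ split}).$$
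Proposition 2 with $u=\sum t_ix_i$ and $w=\omega(1)$ shows that right multiplication by $e_\lambda$ is the projection onto content $\lambda$. The proposition also shows that left multiplication by $e_\mu$ is the projection onto shape $\mu$. So the $e_\lambda$ are orthogonal idempotents with sum $1$.

In the same way, $e'_\lambda$ acts by interchanging $\omega_0$ and $\epsilon$, on content $\lambda$ from the right and on shape $\lambda$ from the left. In particular $e'_\lambda*e'_\lambda=e_\lambda$.

Give $e_\mu Ae_\lambda$ the *rank* $\ell(\lambda)-\ell(\mu)$. This is a nonnegative algebra grading $A=\bigoplus A_{(i)}$. The part $A_{(0)}$ is spanned by the $e_\lambda$ and $e'_\lambda$ and is a product of copies of $\Bbbk$. Hence $J=\bigoplus_{i>0}A_{(i)}$. The primitive idempotents are $e_\lambda$ for nonsplit $\lambda$ and $\frac12(e_\lambda\pm e'_\lambda)$ for split $\lambda$.

These labels are the standard ones. Indeed, modulo faces of dimension greater than $\ell(\lambda)$, the element $e_\lambda$ is a positive combination of the faces whose nonzero blocks have sizes $\lambda$, and $e'_\lambda$ is the same combination with signs. The same discussion applies to $\tilde A_n^+$.

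## 3. Proof of Theorem A

We compute the two graded parts of $J/J^2$.

**The plus part.** The algebra $A^+$ is a quotient of $\tilde A_n^+$, and all its ranks are even. By Saliola's theorem, every arrow of $\tilde A^+_n$ has rank $2$. Therefore
$$J^+=A^+_{(2)}*A^+=A^+*A^+_{(2)},\qquad (J/J^2)^+=A^+_{(2)}\big/\big(A^-_{(1)}*A^-_{(1)}\big).\tag{3}$$
By (2), the space $A^+_{(2)}$ is spanned by the elements
$$x^\nu[[x_a,x_b],x_c]\otimes\omega_z,\qquad x^\nu\otimes[x_a,x_b]\omega_z .\tag{4}$$
Its component of content $\lambda$ and shape $\mu$ has dimension $\beta(\lambda,\mu)$.

The space $A^-_{(1)}$ is spanned by the elements $x^\nu[x_a,x_b]\otimes\epsilon$ and $x^\nu\otimes x_a\epsilon$, where $a$ is odd and all other indices are even. In a nonzero product of two of these, the right factor must be of the first kind. By Proposition 2, the nonzero products are, up to nonzero scalars, exactly the elements (4) with $z=0$, with $a$ odd and with all other indices even.

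The Lie elements of content $\{a,b,c\}$ are spanned by $[[x_a,x_b],x_c]$ and $[[x_a,x_c],x_b]$. So these products fill precisely those components of $A^+_{(2)}$ in which $|\lambda|=n$, the partition $\lambda$ has a unique odd part, and that part is merged or deleted. Thus the plus part contributes $\beta'$ arrows if $|\lambda|=n$, and $\beta$ otherwise. All contents in $A^-$ have size $n$, so statement 1 follows.

**Split vertices.** Suppose $\lambda$ or $\mu$ is split. Then $n$ is even, so no partition of $n$ has exactly one odd part. Multiplication by $e'_\lambda$ or $e'_\mu$ interchanges the plus and minus parts of $e_\mu(J/J^2)e_\lambda$. This space therefore has dimension $2\beta(\lambda,\mu)$.

The automorphism induced by $B_n\setminus D_n$ interchanges the two signs of each split vertex and fixes the other vertices. If both partitions are split, then $e'_\mu*\xi=\xi*e'_\lambda$ for every $\xi\in e_\mu Ae_\lambda$, so no arrow joins opposite signs. This proves statement 3.

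**The minus part.** Let $\lambda,\mu$ be nonsplit, with $|\lambda|=n$. The elements $e'_\nu$ are annihilated by $e_\lambda$ and $e_\mu$. Hence $e_\mu(J/J^2)^-e_\lambda$ is the component of content $\lambda$ and shape $\mu$ of
$$A^-\big/\big(A^-*J^++J^+*A^-\big).\tag{5}$$
Identify a linear functional $\phi$ on $e_\mu A^-e_\lambda$ with the polynomial $\phi(e^u\otimes e^\kappa\epsilon)$. By (2) and the Poincaré–Birkhoff–Witt theorem, this identifies the dual space with $\mathcal O_{\lambda,\mu}$.

Put $x=\sum x_i$. For $v=[[x_a,x_b],x_c]$, consider
$$d_v=v\,e^x\otimes\omega(1),\qquad d_{ab}=e^x\otimes[x_a,x_b]\omega(1).$$
Their components are nonzero multiples of the elements (4). Each component can be extracted by an idempotent on either side. By (3), the denominator of (5) is therefore the sum of the images of left and right multiplication by the $d_v$ and $d_{ab}$. Proposition 2 computes these four operators on $A^-$.

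- Right multiplication by $e^{x+tv}\otimes\omega(1)$ is the substitution (I1). So right multiplication by $d_v$ is its derivative at $t=0$.
- Right multiplication by $d_{ab}$ is zero.
- Left multiplication by $d_v$ sends $e^u\otimes e^\kappa\epsilon$ to $[[u_a,u_b],u_c]\,e^u\otimes e^\kappa\epsilon$. This is the derivative of (I2).
- Left multiplication by $d_{ab}$ sends it to $e^u\otimes[u_a,u_b]e^\kappa\epsilon$. This is the derivative of (I3).

So $\phi$ vanishes on the denominator of (5) if and only if its polynomial lies in $\mathcal R_{\lambda,\mu}$. This proves statement 2. ∎

We record one consequence. Let $\Gamma$ be the group of substitutions $x_i\mapsto x_i+v_i$, where $v_i$ is a combination of Lie monomials of weight $i$ and odd length at least $3$. In any bounded range of weights, $\Gamma$ is generated by the *elementary* substitutions $x_c\mapsto x_c+tv$ with $v$ such a monomial. For each such $v$, the element $ve^x\otimes\omega(1)$ lies in $J^+$. Hence **every element of $\mathcal R$ is $\Gamma$-invariant**.

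## 4. Nonresonant partitions and NP-hardness

Regard $\mathcal O$ as the graded dual of $S(P\oplus K)$.

**Lemma 3.** *Let $F\in\mathcal O_{\lambda,\mu}$ be invariant under an elementary substitution $x_c\mapsto x_c+tv$ for all $t$, where $c$ is not a part of $\lambda$. Then $F$ vanishes on every product of Lie monomials in which $v$ occurs as a sub-bracket.*

*Proof.* We may assume that the product $\xi$ has content $\lambda$. Replace the given occurrence of $v$ by $x_c$, obtaining $\xi'$. The letter $x_c$ occurs exactly once in $\xi'$, so the substitution sends $\xi'$ to $\xi'+t\xi$. Hence $F(\xi)=0$. ∎

**Proof of Theorem B.** Let $a,a'$ denote odd indices and $b,b'$ even ones. The coordinates of length at most $2$ are the coefficients of $x_b$ and $[x_a,x_b]$ in $u$, and the coefficients of $x_a$ (for $a\ge3$), $[x_a,x_{a'}]$ and $[x_b,x_{b'}]$ in $\kappa$. Write $t_b$ for the coefficient of $x_b$.

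Operations (I1) and (I2) change only terms of length at least $3$. Operation (I3) changes only terms with at least two even letters. So the first four kinds of coordinates are invariant. Their monomials of bidegree $(\lambda,\mu)$ correspond to the divisions in the theorem, which gives the inequality.

Now let $\lambda$ be nonresonant and $F\in\mathcal R_{\lambda,\mu}$. Every Lie monomial of length at least $3$ is a combination of left-normed ones. Each of these contains a sub-bracket $[[x_i,x_j],x_l]$ with $i\ne j$. By Lemma 3, $F$ involves only coordinates of length at most $2$.

On these coordinates, operation (I3) for the pair $b<b'$ adds $t\,t_bt_{b'}$ to the coefficient of $[x_b,x_{b'}]$ and changes nothing else. So $F$ does not involve that coefficient. ∎

**Proof of Theorem C(4).** Numerical Matching with Target Sums asks whether two lists $(a_i)$ and $(b_i)$ of $r$ positive integers can be paired so that the sums form a given list $(c_i)$. It is strongly NP-complete [GJ, problem SP17]. We may assume that $r\ge3$ and $\sum a_i+\sum b_i=\sum c_i$.

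Let $\lambda$ have the parts $2a_i+1$ and $2b_i$, and let $\mu$ have the parts $2c_i+1$. Since $|\lambda|=|\mu|$, no coordinate of $\kappa$ occurs in $\mathcal O_{\lambda,\mu}$. Every monomial of odd weight in $P$ has length at least $2$, and $\ell(\lambda)=2\ell(\mu)$. So $\mathcal O_{\lambda,\mu}$ is spanned by products of coefficients of brackets $[x_a,x_b]$ in $u$, and these are invariant. Also $\beta(\lambda,\mu)=0$. Thus $Q_{|\lambda|}$ has an arrow $\lambda\to\mu$ exactly when the pairing exists. ∎

## 5. A padding lemma

Let $T=\Bbbk\langle x_1,x_3,x_5,\dots\rangle$, and let $E$ be the span of the Lie monomials with exactly one even letter. By Lazard elimination, $E$ is a free left $T$-module on $x_2,x_4,\dots$ under the adjoint action.

We regard $E$ as the quotient of $P$ by the monomials with at least three even letters. The group $\Gamma$ acts on this quotient, and from now on we replace $\Gamma$ by its image. In an elementary substitution $x_c\mapsto x_c+tv$, we may then assume that $v$ has no even letter if $c$ is odd, and exactly one if $c$ is even.

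Call $(\lambda,\mu)$ *tight* if $|\lambda|=|\mu|$ and $\lambda$ has exactly $\ell(\mu)$ even parts. A polynomial of tight bidegree involves only coordinates on $E$. It is therefore automatically invariant under (I2) and (I3), and
$$\mathcal R_{\lambda,\mu}=\Bbbk[E]^\Gamma_{\lambda,\mu}.\tag{6}$$
Suppose in addition that $\lambda$ has at least three odd parts and $\mu$ has an odd part. Then neither partition is split and $\beta(\lambda,\mu)=0$. So *the dimension of (6) is exactly the number of arrows $\lambda\to\mu$ in $Q_{|\lambda|}$.*

Choose a finite set $Y$ of odd positive integers and disjoint finite sets $B,Z$ of even positive integers. Let $I\subset T$ be the ideal generated by the homogeneous Lie polynomials whose weight is odd and not in $Y$. Let $E'\subset E$ be the $T$-submodule generated by
$$IE,\qquad E_c\ \ (c\text{ even},\ c\notin B\cup Z),\qquad x_z\ \ (z\in Z),$$
and put $\bar E=E/E'$. This module is graded by content, and only letters with indices in $Y\cup B$ survive in it.

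The subgroup $\Gamma_Z$ fixing every $x_z$ with $z\in Z$ preserves $E'$. Its action on $\bar E$ is generated by the elementary substitutions $x_c\mapsto x_c+tv$ in which $c$ and all indices in $v$ lie in $Y\cup B$.

Write $Z^s$ for the multiset with $s$ copies of each element of $Z$.

**Lemma 4.** *Let $(\lambda,\mu)$ be tight, with all parts of $\lambda$ in $Y\cup B$ and no part of $\mu$ in $Z$. Setting $u_z=x_z$ for all $z\in Z$ defines an injection*
$$\mathcal R_{\lambda\cup Z^s,\ \mu\cup Z^s}\longrightarrow\Bbbk[\bar E]^{\Gamma_Z}_{\lambda,\mu}.$$
*It is bijective if $s\ge\ell(\mu)$.*

*Proof.* The restriction $F_0$ of $F$ is the coefficient of $\prod_{z\in Z}t_z^s$ in $F$. It lies in $\Bbbk[E]^{\Gamma_Z}_{\lambda,\mu}$.

Every element of this last space factors through $\bar E$. Indeed, $E'$ is spanned by monomials of two kinds. Those of the first kind contain a letter with index outside $Y\cup B$, and cannot occur in content $\lambda$. Those of the second kind contain a sub-bracket of odd length at least $3$ whose weight lies outside $Y\cup B\cup Z$, and Lemma 3 applies to them.

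Suppose all $t_z\ne0$. Let $\gamma_u\in\Gamma$ send $x_z$ to $u_z/t_z$ for $z\in Z$ and fix the other letters. Invariance of $F$ gives
$$F(u)=\Big(\prod_{z\in Z}t_z^s\Big)F_0(\gamma_u^{-1}u),\tag{7}$$
which proves injectivity.

Conversely, given $F_0$, define a rational function $F$ by (7). It restricts to $F_0$. For $\gamma\in\Gamma$ we have $t_z(\gamma u)=t_z(u)$ and $\gamma_{\gamma u}^{-1}\gamma\gamma_u\in\Gamma_Z$, so $F$ is $\Gamma$-invariant. The element $\gamma_u$ is unchanged when the $u_i$ are rescaled, and is conjugated when the letters are rescaled. So $F$ has the required bidegree.

It remains to see that $F$ is a polynomial. Write $\gamma_u=1+\pi$ on $E$, so that $\gamma_u^{-1}=\sum_j(-\pi)^j$. Each application of $\pi$ replaces an even letter $x_z$ by terms with a smaller even letter, and introduces one factor $1/t_z$. So each $t_z$ occurs at most once in the denominator of a coordinate of $\gamma_u^{-1}u$. Since $F_0$ has degree $\ell(\mu)\le s$, the denominators in (7) cancel. ∎

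**Proof of Theorem C(5).** Let $N$ be odd, and take
$$Y=\{1,3,\dots,N\},\qquad B=\{2\},\qquad Z=\{4,6,\dots,N-1\}.$$
Then $\bar E_N=T_{N-2}x_2$. Making the odd letters commute gives a $\Gamma_Z$-invariant quotient map. So $\bar E_N$ has $p$ independent invariant linear forms, each homogeneous in content, where $p$ is the number of partitions of $N-2$ into odd parts.

Since $\log p$ grows like $\sqrt N$, we can choose $N=O(\log^2n)$ with $p\ge n$. Put $m=\lfloor(n-2)/N^2\rfloor$. These forms have at least $\binom{2m-1}{m}\ge2^{m-1}$ monomials of degree $m$. Lemma 4 with $s=m$ lifts them to independent elements of $\mathcal R$ whose contents have a common size $n'\le mN^2\le n-2$.

Multiply these elements by the invariant coordinate of $x_{n-n'}$. All contents and shapes that arise contain odd parts, so Theorem A gives at least $2^{m-1}$ arrows in $Q_n$. The result follows because $Q_n$ has only $e^{O(\sqrt n)}$ vertices. ∎

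## 6. Kronecker coefficients and interpolation

### 6.1 Constructing tensor products

Fix $k\ge3$ and $r,\rho\ge1$. Put $q=2kr+2$ and $C=2q^{2k+\rho+1}$. Call the odd numbers
$$1+2q^i+C\qquad(1\le i\le2k+\rho)$$
*basic*, and name them $y_1,\dots,y_k,\ s_1,\dots,s_k,\ o_1,\dots,o_\rho$. They have the following property.

**(U)** *A sum of fewer than $q$ basic numbers cannot be written as a sum of basic numbers in any other way.*

Indeed, a sum of $h<q$ basic numbers lies strictly between $hC$ and $(h+1)C$. This determines the number of terms, and the digits in base $q$ then determine the terms.

Put
$$a_{ji}=s_j+2(r-i)y_j\quad(1\le i\le r),\qquad h_j=s_j+(2r-1)y_j,\qquad N_l=2+o_l+\sum_{j=1}^kh_j .$$
Let $Y$ consist of all the $y_j$, $a_{ji}$ and $o_l$. We denote the corresponding odd letters by their indices. For $j\ge1$, *family $j$* consists of $y_j,a_{j1},\dots,a_{jr}$. Family $0$ consists of the $o_l$.

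Call an integer *live* if it has the form $c_0+c_1+\dots+c_k$ with
$$c_0\in\{0,o_1,\dots,o_\rho\},\qquad c_j\in\{0,\,y_j,\,2y_j,\dots,(2r-1)y_j,\,h_j\}.$$
In this section $B$ and $Z$ will always satisfy
$$B\cup Z=\{2+c:\ c\text{ is even and live}\}.$$
The module $\bar E$ is the direct sum, over $b\in B$, of the images of $Tx_b$.

**Lemma 5.** *Let $X\subseteq\{1,\dots,k\}$ have at least two elements, and suppose that $b=2+\sum_{j\notin X}h_j$ lies in $B$. Then the summand of $\bar E_{N_l}$ belonging to $x_b$ has the basis*
$$o_l\prod_{j\in X}\big(a_{j,i_j}\,y_j^{\,2i_j-1}\big)\,x_b,\qquad1\le i_j\le r.\tag{8}$$
*A rearrangement of the odd letters in (8) gives the same element if, in each family, the letter $a_{j,i_j}$ stays to the left of all the $y_j$. Any other rearrangement gives zero.*

*Proof.* By (U), the words in $Y$ of weight $N_l-b$ are exactly the rearrangements of the words in (8). We use two rules for such words.

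(a) A word $\tau$ gives $\tau x_b=0$ if it has a suffix of even length that contains the $a$-letter of some family but not all the $y$-letters of that family. Indeed, by (U), this suffix sends $x_b$ to an even weight outside $B\cup Z$.

(b) Call the commutator of two letters from different families *mixed*. A mixed commutator commutes with the other letters modulo $I$. Indeed, by (U), the resulting triple bracket has odd weight outside $Y$.

We claim that $\gamma\tau x_b=0$ in $\bar E_{N_l}$ whenever $\gamma$ is a nonempty product of mixed commutators and $\tau$ is a word. We use induction on the length of $\tau$. By (b) and the induction hypothesis, we may interchange adjacent letters of $\tau$ from different families.

If a factor of $\gamma$ contains an $a$-letter, move that factor to the right end and apply (a). Otherwise $\tau$ contains all the $a$-letters, and $\gamma$ contains some $y_j$. Move the letters of family $j$ in $\tau$ to the right end. At least one letter of $\tau$ precedes them, because $|X|\ge2$. Either these letters, or these letters together with the preceding one, form a suffix as in (a). This proves the claim.

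So letters from different families commute in this summand. Suppose some $y_j$ stands to the left of $a_{j,i_j}$. We can then arrange that the word ends in $a_{j,i_j}y_j^p$ or in $a_{j,i_j}y_j^po_l$, whichever has even length, with $p<2i_j-1$. The word vanishes by (a). This proves the statement on rearrangements and shows that the elements (8) span.

For independence, let $V_0$ have the basis $1,o_l$. For $j\in X$, let $V_j$ have the basis
$$y_j^p\quad(0\le p<2r),\qquad a_{ji}y_j^{2i-1}\quad(1\le i\le r).$$
Make $V_0\otimes\bigotimes_{j\in X}V_j$ a $T$-module as follows. A letter acts on the factor of its own family by left multiplication when the product is a basis element, and by zero otherwise. All remaining letters act by zero.

A Lie monomial of odd weight and length greater than $1$ can act nontrivially only if it is $\pm(\operatorname{ad}y_j)^{2p}a_{ji}$ with $p<i$. Its weight is then $a_{j,i-p}\in Y$. So $I$ acts by zero. Moreover, $b$ plus any even weight of this module lies in $B\cup Z$. Hence the map $\tau x_b\mapsto\tau\cdot(1\otimes\dots\otimes1)$ vanishes on $E'\cap Tx_b$. It sends the elements (8) to distinct basis vectors. ∎

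### 6.2 Proof of Theorem C(1)

Take $k=3$, $\rho=1$ and $B=\{2\}$, and write $N=N_1$. By Lemma 5,
$$\bar E_N\cong\Bbbk^r\otimes\Bbbk^r\otimes\Bbbk^r,$$
where (8) is the standard basis vector with index $(i_1,i_2,i_3)$.

By (U), the action of $\Gamma_Z$ on $\bar E$ is generated by the substitutions
$$a_{ji}\mapsto a_{ji}+t(\operatorname{ad}y_j)^{2(i'-i)}a_{ji'}\qquad(i<i').$$
By Lemma 5, such a substitution acts on the $j$th tensor factor by adding $t$ times the $i'$th basis vector to the $i$th. So $\Gamma_Z$ acts through the product of the three groups of lower unitriangular matrices.

Let $\mu_0=(N^m)$. Let $\lambda_0$ consist of

- $m$ parts equal to $2$ and $m$ parts equal to $o_1$,
- $\alpha^j_i$ parts equal to $a_{ji}$, for each $j$ and $i$,
- $\sum_i(2i-1)\alpha^j_i$ parts equal to $y_j$, for each $j$.

The pair $(\lambda_0,\mu_0)$ is tight. The part of $S^m(\bar E_N)$ of content $\lambda_0$ is its weight space of weight $(\alpha^1,\alpha^2,\alpha^3)$ for $GL_r^3$. By Schur–Weyl duality,
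$$S^m(\Bbbk^r\otimes\Bbbk^r\otimes\Bbbk^r)=\bigoplus_{\nu^1,\nu^2,\nu^3}\big(S_{\nu^1}\Bbbk^r\otimes S_{\nu^2}\Bbbk^r\otimes S_{\nu^3}\Bbbk^r\big)^{\oplus g(\nu^1,\nu^2,\nu^3)} .$$
The coinvariants of $S_\nu\Bbbk^r$ under the lower unitriangular group form a line of weight $\nu$. Therefore
$$\dim\Bbbk[\bar E]^{\Gamma_Z}_{\lambda_0,\mu_0}=g(\alpha^1,\alpha^2,\alpha^3).$$
By Lemma 4 and the remark after (6), this is the number of arrows
$$\lambda_0\cup Z^m\longrightarrow\mu_0\cup Z^m$$
in $Q_n$, where $n=m\big(N+\sum_{z\in Z}z\big)$. Finally $|Z|=O(r^3)$, and $N$ and the elements of $Z$ are $O(r^9)$. So $n=O(mr^{12})$. ∎

### 6.3 Proof of Theorem C(2) and C(3)

Take $r=1$. Write $a_j=a_{j1}$ and $b_j=2+h_j$, and let $B=\{2,b_1,\dots,b_k\}$. Let $\mathcal S$ be the ring of $\Gamma_Z$-invariant polynomials on
$$\bigoplus_j\bar E_{b_j}\oplus\bigoplus_l\bar E_{N_l}.$$

By (U), the space $\bar E_{b_j}$ has the basis $x_{b_j},\ a_jy_jx_2,\ y_ja_jx_2$. Call the corresponding coordinates $\xi_j,\eta_j,\eta'_j$. By Lemma 5, the space $\bar E_{N_l}$ has one basis vector for each element of $B$. Call its coordinates $w_l$ (for $x_2$) and $v_{jl}$ (for $x_{b_j}$). As $l$ varies, these form vectors $w,v_1,\dots,v_k\in\Bbbk^\rho$.

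The action of $\Gamma_Z$ is generated by the substitutions $x_{b_j}\mapsto x_{b_j}+t\,a_jy_jx_2+t'y_ja_jx_2$. By Lemma 5, such a substitution acts by
$$\eta_j\mapsto\eta_j+t\xi_j,\qquad\eta'_j\mapsto\eta'_j+t'\xi_j,\qquad w\mapsto w+tv_j .$$
So the elements of $\mathcal S$ of degree $n_j$ on each $\bar E_{b_j}$ are exactly the polynomials of the form
$$\prod_j\xi_j^{n_j}\cdot G\Big(v_1,\dots,v_k,\ w-\sum_j\frac{\eta_j}{\xi_j}v_j\Big),\tag{9}$$
where $G$ is a polynomial.

The expression (9) is a polynomial if and only if $G(v,w+tv_j)$ has degree at most $n_j$ in $t$, for every $j$. Suppose $G$ is homogeneous of degree $d$ in $w$. Then the coefficient of $t^{d-i}$ is the Taylor term of order $i$ at $w=v_j$. So the condition says that $G$ vanishes to order at least $d-n_j$ along $w=v_j$.

**Statement (2).** Put $n_j=d-m_j$. Let $d_j$ be the prescribed degree in $v_j$ and $\delta_l$ the prescribed degree in the $l$th coordinates, where $\sum\delta_l=d+\sum d_j$. Then (9) has the following tight bidegree $(\lambda_0,\mu_0)$.

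- The partition $\mu_0$ has $n_j$ parts $b_j$ and $\delta_l$ parts $N_l$.
- The partition $\lambda_0$ has $d$ parts $2$, $n_j+d_j$ parts $b_j$, $\delta_l$ parts $o_l$, and $d+\sum_{j'\ne j}d_{j'}$ parts equal to each of $a_j$ and $y_j$.

Conversely, this bidegree determines $d$ and all the $n_j,d_j,\delta_l$. So the space in statement (2) is isomorphic to $\mathcal S_{\lambda_0,\mu_0}$. By Lemma 4, its dimension is the number of arrows $\lambda_0\cup Z^s\to\mu_0\cup Z^s$ for $s=\ell(\mu_0)$.

For fixed $d$ and $m_j$, the polynomials $G$ form a finitely generated graded $\Bbbk[v]$-module. The arrow multiplicities give its Hilbert function, and hence its rank. That rank is the dimension of the space of forms of degree $d$ with multiplicities at least $m_j$ at $k$ general points. ∎

**Statement (3).** Take $k=9$, $\rho=3$ and $N\ge\max_lN_l$. Suppose that $\mathcal R^{\le N}$ is finitely generated. Let $\mathcal R'$ be the sum of the spaces $\mathcal R_{\lambda\cup Z^s,\,\mu\cup Z^s}$ over all $s\ge0$ and all tight pairs in which $\lambda$ has parts in $Y\cup B$ and $\mu$ has parts among the $b_j$ and $N_l$.

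These bidegrees are cut out by homogeneous linear equations in the multiplicities of the parts. So $\mathcal R'$ is the ring of invariants of a torus acting on $\mathcal R^{\le N}$, and it is finitely generated. By Lemma 4, setting $u_z=x_z$ is a ring homomorphism from $\mathcal R'$ onto $\mathcal S$. Hence $\mathcal S\otimes_{\Bbbk[v]}\overline{\Bbbk(v)}$ is finitely generated over $\overline{\Bbbk(v)}$.

By (9), this algebra is the Cox ring of the blow-up of $\mathbb P^2$ at nine generic points. That surface has infinitely many $(-1)$-curves [N2], and each of them requires a new generator of the Cox ring (see [M]). This is a contradiction. ∎

## References

- [ABN] M. Aguiar, N. Bergeron, K. Nyman, *The peak algebra and the descent algebras of types B and D*, Trans. Amer. Math. Soc. 356 (2004).
- [BL] D. J. Benson, K. J. Lim, *Projective modules and cohomology for integral basic algebras*, arXiv:2407.05531.
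- [Be] N. Bergeron, *A decomposition of the descent algebra of the hyperoctahedral group II*, J. Algebra 148 (1992).
- [BW] N. Bergeron, S. J. van Willigenburg, *A multiplication rule for the descent algebra of type D*, J. Algebra 206 (1998).
- [Bi] M. Bishop, *On the quiver presentation of the descent algebra of the hyperoctahedral group*, arXiv:1307.3338.
- [BP] C. Bonnafé, G. Pfeiffer, *Around Solomon's descent algebras*, Algebr. Represent. Theory 11 (2008).
- [Br] K. S. Brown, *Semigroups, rings, and Markov chains*, J. Theoret. Probab. 13 (2000).
- [EL] K. Erdmann, K. J. Lim, *The representation type of the descent algebras*, arXiv:2604.21619.
- [GJ] M. R. Garey, D. S. Johnson, *Computers and Intractability*, Freeman, 1979.
- [GR] A. M. Garsia, C. Reutenauer, *A decomposition of Solomon's descent algebra*, Adv. Math. 77 (1989).
- [GKL] I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh, J.-Y. Thibon, *Noncommutative symmetric functions*, Adv. Math. 112 (1995).
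- [M] S. Mukai, *Geometric realization of T-shaped root systems and counterexamples to Hilbert's fourteenth problem*, in Algebraic Transformation Groups and Algebraic Varieties, Springer, 2004.
- [N1] M. Nagata, *On the 14-th problem of Hilbert*, Amer. J. Math. 81 (1959).
- [N2] M. Nagata, *On rational surfaces II*, Mem. Coll. Sci. Univ. Kyoto Ser. A 33 (1960).
- [NST] J.-C. Novelli, F. Saliola, J.-Y. Thibon, *Representation theory of the higher-order peak algebras*, J. Algebraic Combin. 32 (2010).
- [P1] G. Pfeiffer, *A quiver presentation for Solomon's descent algebra*, Adv. Math. 220 (2009).
- [P2] G. Pfeiffer, *Quiver presentations for descent algebras of exceptional type*, arXiv:0810.2743.
- [S1] F. V. Saliola, *On the quiver of the descent algebra*, J. Algebra 320 (2008).
- [S2] F. V. Saliola, *The Loewy length of the descent algebra of type D*, arXiv:0708.4070.
- [Sc] M. Schocker, *The descent algebra of the symmetric group*, Fields Inst. Commun. 40 (2004).
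- [St] R. P. Stanley, *Positivity problems and conjectures in algebraic combinatorics*, in Mathematics: Frontiers and Perspectives, Amer. Math. Soc., 2000.
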